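\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\T{{\mathbb T}}
\def\cP{{\mathcal P}}\def\cW{{\mathcal W}}\def\cT{{\mathcal T}}\def\cI{{\mathcal I}}
\def\grM{{\mathfrak M}}\def\grN{{\mathfrak N}}\def\grn{{\mathfrak n}}
\def\grS{{\mathfrak S}}\def\grJ{{\mathfrak J}}
\def\bfa{{\mathbf a}}\def\bfc{{\mathbf c}}\def\bfh{{\mathbf h}}
\def\bfr{{\mathbf r}}\def\bfx{{\mathbf x}}\def\bfy{{\mathbf y}}
\def\bfalp{{\boldsymbol\alpha}}\def\bfxi{{\boldsymbol\xi}}
\def\eps{\varepsilon}\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\newcommand{\MMS}{\mathbf{MMS}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
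\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}
\title[$K$-Multimagic Squares]{$K$-Multimagic Squares\\ Beyond the Square-Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_2(K)$ be the least order of a nontrivial $K$-multimagic square. Flores proved that $N_2(K)\le 2K(K+1)+1$, and later that the entries may be taken distinct. We show that
\[N_2(K)\le \tfrac34K^2+5.\]
We also obtain squares with distinct entries, together with the Hardy--Littlewood asymptotic formula for their number, for $K\ge4$ and every order
\[N\ge \bigl(1+\tfrac1{\sqrt2}\bigr)K(K+1)+9.\]
This passes the square-root barrier $2K(K+1)$ by a constant factor.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The \emph{lines} of an $N\times N$ matrix are its rows, its columns and its two main diagonals. An integer matrix is a \emph{$K$-multimagic square} of order $N$, or an $\MMS(K,N)$, if for each $1\le k\le K$ the $k$th powers of its entries have the same sum along all $2N+2$ lines.

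For every $N\ge4$ there is a \emph{doubly diagonalized Latin square}, an array on $N$ symbols in which each line contains every symbol \cite{Gergely}. Any assignment of integers to the symbols makes it $K$-multimagic for all $K$. The following definition, due to Flores \cite{Flores1}, excludes such examples.

\begin{definition}
An $\MMS(K,N)$ is \emph{nontrivial} if its entries take more than $N$ values. The least order of a nontrivial $K$-multimagic square is denoted by $N_2(K)$.
\end{definition}

The constructions in \cite{Derksen,Zhang} give squares whose order is at least exponential in $K$. Using the circle method, Flores \cite{Flores1} proved that $N_2(K)\le2K(K+1)+1$. In \cite{Flores2} he showed that all $N^2$ entries may be taken distinct when $N>2K(K+1)$. To our knowledge these are the best general results to date. Rome and Yamagishi \cite{Rome} treated the related problem of a single exponent. We improve both theorems of Flores.

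\begin{theorem}\label{thm:nontriv}
For $K\ge2$ one has $N_2(K)\le\frac34K^2+5$. For $K\ge6$ a nontrivial $\MMS(K,N)$ exists for every $N\ge\frac34K^2+6$.
\end{theorem}

\begin{theorem}\label{thm:distinct}
If $K\ge4$ and $N\ge(1+1/\sqrt2)K(K+1)+9$, then there are infinitely many $\MMS(K,N)$ with $N^2$ distinct entries.
\end{theorem}

The proofs give more for small $K$, as the table shows. In particular, both theorems of Flores are improved for every $K\ge4$.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$K$ & Order in \cite{Flores1,Flores2} & Distinct entries & Nontrivial\\
\hline
4 & 41 & 40 & 9\\
5 & 61 & 60 & 10\\
6 & 85 & 80 & 13\\
$K\to\infty$ & $\sim2K^2$ & $\sim(1.707\ldots)K^2$ & $\sim0.75K^2$\\
\hline
\end{tabular}
\end{center}

By the binomial theorem, a substitution $z\mapsto a+qz$ preserves the multimagic property. Hence Granville's application \cite{Granville} of the Green--Tao theorem \cite{GreenTao} is available, as in \cite{Flores1}: one maps the entries into a long arithmetic progression of primes.

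\begin{corollary}
For each order supplied by Theorem \ref{thm:nontriv} or Theorem \ref{thm:distinct}, infinitely many squares of the stated kind have prime entries.
\end{corollary}

We do not claim that either constant is optimal. The Prouhet--Tarry--Escott problem asks for the least size $\mathrm{PTE}(K)$ of two different multisets of integers of equal size whose $k$th power sums agree for $1\le k\le K$. In a nontrivial square some row and some column carry different multisets, and these lines share an entry. Therefore
\[N_2(K)\ge \mathrm{PTE}(K)+1.\]
The best known general bound is $\mathrm{PTE}(K)\le(\frac12+o(1))K^2$; see \cite[Chapter 11]{Borwein}. Replacing $\frac34$ by a constant below $\frac12$ would thus require progress on that problem, and we have not closed the gap between $\frac12$ and $\frac34$. For distinct entries the usual heuristics suggest that $N>K(K+1)+1$ should suffice. This also remains open.

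\section{Overview of the Paper}\label{sec:overview}

Let $M_{K,N}(P)$ count the $\MMS(K,N)$ with entries in $[-P,P]$, and let $M^*_{K,N}(P)$ count those with distinct entries. Put
\[D=\tfrac12K(K+1),\qquad d=\ceil{D/2},\qquad b=\floor{N/2}-2d-2.\]

\begin{theorem}\label{thm:asymp}
Suppose that $K\ge4$, $b\ge1$ and
\begin{equation}\label{eq:hyp}
2b(b-1)\ge D(D+1).
\end{equation}
Then there is a constant $c=c(K,N)>0$ such that, as $P\to\infty$,
\[M^*_{K,N}(P)\sim M_{K,N}(P)\sim cP^{N(N-K(K+1))}.\]
\end{theorem}

If $N\ge(2+\sqrt2)D+9$, then $2b\ge N-2D-7\ge\sqrt2D+2$, which implies \eqref{eq:hyp}. So Theorem \ref{thm:distinct} follows. For $K=4,5,6$ the hypotheses hold when $N\ge40,60,80$ respectively.

The circle method expresses $M_{K,N}(P)$ as the integral of a product of $N^2$ exponential sums. Square-root cancellation in each would give $P^{N^2/2}$, and this exceeds the main term when $N<2K(K+1)$. We therefore keep some cancellation in the integral. For other systems in which this barrier has been passed, see \cite{BW,WooleySub}.

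We regard two $D\times D$ blocks of the square as operators taking row sums to column sums. Typically the power sums of $D$ integers almost determine them, so the Schur test bounds these operators sharply. Atypical blocks cause a loss. We recover it by choosing the two blocks for which it is smallest, since then many other blocks are confined to thin sets. The remaining cells are handled by H\"older's inequality along bases of the linear system, as in \cite{BC,Flores1,Rome}.

Section \ref{sec:circle} proves Theorem \ref{thm:asymp}, subject to two estimates proved in section \ref{sec:system} and to the nonsingular solution constructed in section \ref{sec:nonsing}. Section \ref{sec:constr} is elementary and independent of these. There we deduce Theorem \ref{thm:nontriv} from the following result.

\begin{theorem}\label{thm:transfer}
Suppose that two disjoint sets of $n\ge5$ integers have the same $k$th power sums for $1\le k\le K$. Then
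\[N_2(K)\le n+2\ceil{(n+2)/4}.\]
If $n\ge11$, a nontrivial $\MMS(K,N)$ exists for every $N\ge(3n+5)/2$.
\end{theorem}

\section{Application of the Circle Method}\label{sec:circle}

In sections \ref{sec:circle}--\ref{sec:nonsing} we assume the hypotheses of Theorem \ref{thm:asymp}. Since $D\ge10$, they imply
\begin{equation}\label{eq:b}
2b\ge D+6,\qquad N\ge3D+10\ge6K.
\end{equation}
Statements involving $\eps$ hold for all $\eps>0$, and implicit constants may depend on $K$, $N$ and $\eps$. We write $[N]=\{1,\dots,N\}$, $e(z)=e^{2\pi iz}$ and
\[\cP=\Z\cap[-P,P],\quad \T=(\R/\Z)^K,\quad \gamma(x)=(x,\dots,x^K),\quad \Omega=N^2-2ND.\]
The \emph{moment} of a tuple $(x_i)$ is the vector $\sum_i\gamma(x_i)$. A square is $K$-multimagic precisely when all its lines have the same moment.

To each line $\ell$ attach a variable $\alpha_\ell\in\T$, and for each cell $v\in[N]^2$ put
\[\theta_v=\sum_{\ell\ni v}\alpha_\ell,\qquad f_v=f(\theta_v),\qquad\text{where }f(\theta)=\sum_{x\in\cP}e(\theta\cdot\gamma(x)).\]
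A \emph{filling} of a set $J$ of cells is an element of $\cP^J$. The \emph{generating function} of a set of fillings $z$ is $\sum_z e(\sum_{v\in J}\theta_v\cdot\gamma(z_v))$. Unless a domain is indicated, integrals and norms are taken over all the variables.

We use the weighted form of Vinogradov's mean value theorem, due to Bourgain, Demeter and Guth \cite{BDG} and Wooley \cite[Theorem 1.1]{Wooley2019}. It is the case $m=1$ of the inequality
\begin{equation}\label{eq:vmvt}
\Bigl\|\sum_{\bfx\in\cP^m}a_\bfx\, e\Bigl(\sum_{i=1}^m\theta_i\cdot\gamma(x_i)\Bigr)\Bigr\|_{L^{2D}(\T^m)}^2\ll_m P^\eps\sum_{\bfx}|a_\bfx|^2,
\end{equation}
valid for arbitrary complex $a_\bfx$. The general case follows by induction: apply the case $m=1$ in the last variable and then Minkowski's inequality in $L^D(\T^{m-1})$.

Suppose that $\omega_1,\dots,\omega_s\ge0$ have sum $\omega\ge2D$. By \eqref{eq:vmvt}, H\"older's inequality and the trivial bound for $f$,
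\begin{equation}\label{eq:save}
\int_\T\prod_{i=1}^s|f(\theta+\tau_i)|^{\omega_i}\d\theta\ll P^{\omega-D+\eps}
\end{equation}
uniformly in the $\tau_i$. We say that this integration \emph{saves} $P^D$. In particular, for $s\ge2D$ only $O(P^{s-D+\eps})$ elements of $\cP^s$ have any given moment.

\subsection{Blocks}

The \emph{level} of $\bfx\in\cP^D$ is the largest power of $2$ not exceeding the number of $\bfy\in\cP^D$ with the same moment as $\bfx$. The sum of all levels is at most $\int_\T|f|^{2D}$, so
\begin{equation}\label{eq:level}
\#\{\bfx\in\cP^D\text{ of level at least }\lambda\}\ll P^{D+\eps}/\lambda.
\end{equation}
A \emph{block} is a set $A\times A'$ of cells, with $|A|=|A'|=D$, that meets neither diagonal. A \emph{class} $\cW$ on this block consists of all its fillings in which each row and each column has a prescribed level. There are $O(P^\eps)$ classes. Let $F_\cW$ be the generating function of $\cW$. Let $\Lambda_r(\cW)$ be the product of the $D$ row levels, let $\Lambda_c(\cW)$ be the product of the $D$ column levels, and put $\Lambda(\cW)=\Lambda_r(\cW)\Lambda_c(\cW)$.

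\begin{lemma}\label{lem:block}
The integral of $|F_\cW|^2$ over the $D$ row variables of the block is $O(P^{D^2+\eps}/\Lambda_c(\cW))$, uniformly in the column variables. The same holds with rows and columns interchanged.
\end{lemma}

\begin{proof}
The integral is at most the number of pairs of elements of $\cW$ with the same row moments. We increase this number by dropping the conditions on the row levels. The $j$th column then ranges independently over a set $Y_j\subset\cP^D$ of tuples of one level. With $g_j=\sum_{\bfx\in Y_j}e(\sum_i\theta_i\cdot\gamma(x_i))$, the number of pairs becomes
\[\int_{\T^D}\prod_{j=1}^D|g_j|^2\le\prod_{j=1}^D\|g_j\|_{2D}^2\ll P^\eps\prod_{j=1}^D|Y_j|,\]
by H\"older's inequality and \eqref{eq:vmvt}. Now apply \eqref{eq:level}.
\end{proof}

Write $\bar\imath=N+1-i$, and call $\{i,\bar\imath\}$ a \emph{couple} if $i\ne\bar\imath$. For a set $J$ of cells, let $J^\circ$ be the set of its cells on neither diagonal.

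\begin{definition}
A set $A\subset[N]$ is \emph{admissible} if $|A|=D$ and $A$ lies in a union of $d$ couples. Two sets are \emph{separated} if no couple meets both. A \emph{frame} consists of pairwise separated sets $A_1,A_2,B$, where $A_1,A_2$ are admissible and $B$ is a union of $b$ couples.
\end{definition}

An admissible set meets exactly $d$ couples, and the product of two separated admissible sets is a block. Given a frame, put $U=A_1\cup A_2\cup B$, so that $|U|=2D+2b$. The \emph{outer lines} are the two diagonals and the rows and columns with index outside $U$. Their cells are the \emph{outer cells}. The remaining cells form $(U^2)^\circ$. This set is partitioned into the two \emph{corners} $A_1\times A_2$ and $A_2\times A_1$ and the sets
\[E_0=(B^2)^\circ,\qquad E_l=((A_l\cup B)^2)^\circ\setminus E_0\quad(l=1,2).\]

\begin{lemma}\label{lem:schur}
Let $\cW$ and $\cW'$ be classes on $A_1\times A_2$ and $A_2\times A_1$. For $l=1,2$, let $\Phi_l$ be a bounded measurable function independent of the row and column variables indexed by $A_{3-l}$. Then
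\[\int\Phi_1\Phi_2F_\cW F_{\cW'}\d\bfalp\ll\bigl(\Lambda(\cW)\Lambda(\cW')\bigr)^{1/2}\|\Phi_1\|_2\|\Phi_2\|_2.\]
\end{lemma}

\begin{proof}
Fix all variables except those of the rows and columns indexed by $A_1\cup A_2$. The integral over the latter equals
\[\sum_{w\in\cW}\sum_{w'\in\cW'}\widehat\Phi_1(-\bfr(w),-\bfc(w'))\,\widehat\Phi_2(-\bfr(w'),-\bfc(w)).\]
Here $\bfr$ and $\bfc$ list the row and column moments, and $\widehat\Phi_l$ denotes Fourier coefficients in the variables indexed by $A_l$. By the definition of level, the argument of $\widehat\Phi_1$ takes each value $O(\Lambda_r(\cW)\Lambda_c(\cW'))$ times, and that of $\widehat\Phi_2$ takes each value $O(\Lambda_r(\cW')\Lambda_c(\cW))$ times. Apply the Cauchy--Schwarz inequality and Parseval's identity, and then the Cauchy--Schwarz inequality in the fixed variables.
\end{proof}

The next estimate compensates for the factor lost in Lemma \ref{lem:schur}. It is proved in section \ref{sec:system}.

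\begin{lemma}\label{lem:mean}
Fix a frame, $l\in\{1,2\}$ and $\Theta\ge1$. For each admissible $A\subset B$, let classes $\cW_A$ on $A_l\times A$ and $\cW'_A$ on $A\times A_l$ be given, with $\Lambda(\cW_A)\Lambda(\cW'_A)\ge\Theta$. Let $G_l$ be the generating function of those fillings of $E_l$ whose restrictions to all these blocks lie in the given classes. Then
\[\int|G_l|^2\prod_{v\in E_0}|f_v|\d\bfalp\ll\Theta^{-1/2}P^{2|E_l|+|E_0|-(2|U|-2D-1)D+\eps}.\]
The bound also holds with $\Theta=1$ and $G_l=\prod_{v\in E_l}f_v$.
\end{lemma}

\subsection{An Upper Bound}

\begin{lemma}\label{lem:upper}
Let $J$ be a set of at most $D$ cells covered by two lines, each a row or a column. The number of squares in $\cP^{N\times N}$ that have prescribed entries on $J$, and in which every line has a prescribed moment $\bfh$, is $O(P^{\Omega-D-|J|+\eps})$, uniformly in these data.
\end{lemma}

\begin{proof}
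Choose a union $V$ of $b+2d=\floor{N/2}-2$ couples avoiding the indices of the two lines. Sort the squares by the classes of all blocks $A\times A'$ with $A,A'\subset V$ admissible and separated. There are $O(P^\eps)$ possibilities, so we may fix these classes $\cW(A,A')$. Choose $(A_1,A_2)$ to minimize
\[\Lambda(\cW(A,A'))\,\Lambda(\cW(A',A)),\]
and let $\Theta$ be the minimum. Let $B$ be the union of the $b$ couples in $V$ that meet neither $A_1$ nor $A_2$. This gives a frame in which the cells of $J$ are outer.

First fill the outer cells. There are $2(N-|U|)+2$ outer lines. Each has at least $|U|-2-D\ge2D$ cells that lie neither in $J$ nor on another outer line. Filling those cells last and using \eqref{eq:save}, we find that the number of choices is
\begin{equation}\label{eq:outer}
\ll P^{N^2-|(U^2)^\circ|-|J|-(2N-2|U|+2)D+\eps}.
\end{equation}

The row and column moments of the filling of $(U^2)^\circ$ are now prescribed. Keep the class conditions only on the corners and on the blocks appearing in Lemma \ref{lem:mean}. The hypothesis of that lemma holds for $l=1,2$ by the minimality of $\Theta$. The number of fillings is at most
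\[\int\chi\,G_1G_2F_0\,F_{\cW(A_1,A_2)}F_{\cW(A_2,A_1)}\d\bfalp,\qquad F_0=\prod_{v\in E_0}f_v,\]
for a suitable character $\chi$. Since $\chi$ is a product of characters in the separate variables, we may write $\chi G_1G_2F_0=\Phi_1\Phi_2$, with $\Phi_l$ as in Lemma \ref{lem:schur} and $|\Phi_l|^2=|G_l|^2|F_0|$. By Lemmas \ref{lem:schur} and \ref{lem:mean}, the integral is
\[\ll\Theta^{1/2}\,\Theta^{-1/2}P^{|E_0|+|E_1|+|E_2|-(2|U|-2D-1)D+\eps}=P^{|(U^2)^\circ|-(2|U|-1)D+\eps}.\]
Multiplying by \eqref{eq:outer} completes the proof.
\end{proof}

The common moment $\bfh$ of the lines satisfies $|h_k|\le NP^k$, so it takes $O(P^D)$ values. Applying Lemma \ref{lem:upper} to two cells with equal entries gives
\begin{equation}\label{eq:distinct}
M_{K,N}(P)-M^*_{K,N}(P)\ll P^{\Omega-1+\eps}.
\end{equation}

\subsection{The Minor Arcs}

For the rest of this section fix a frame with $1,N\notin U$. Let $\grM_m(X)$ be the set of points of $\T^m$ for which there is a positive integer $q\le X$ such that, for each $k$, every coordinate of degree $k$ is within $XP^{-k}$ of a multiple of $1/q$. Fix $\delta>0$, sufficiently small in terms of $K$ and $N$. By \cite[Theorem 1.6]{Wooley2012}, applied separately to positive and negative $x$, there is $\sigma>0$ such that
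\begin{equation}\label{eq:weyl}
f(\theta)\ll P^{1-\sigma}\qquad(\theta\notin\grM_1(P^\delta)).
\end{equation}
Let $\grN$ be the set of $\bfalp$ with $\theta_v\in\grM_1(P^\delta)$ for every outer cell $v$, and let $\grn$ be its complement.

Put $\eta=\sigma/(8D)$. Call a filling of the two corners \emph{good} if all $4D$ of their rows and columns have level at most $P^\eta$. Let $F^*$ be the generating function of the good fillings, let $F$ be the product of $f_v$ over all cells outside the corners, and put
\[H=\sum_{\substack{\bfh\in\Z^K\\ |h_k|\le NP^k}}e\Bigl(-\bfh\cdot\sum_\ell\alpha_\ell\Bigr).\]
Then $\int F^*FH$ counts the multimagic squares with good corners. We bound the others using \eqref{eq:level} and Lemma \ref{lem:upper}, with $J$ a row or column of a corner. This gives
\begin{equation}\label{eq:good}
M_{K,N}(P)=\int F^*FH\d\bfalp+O(P^{\Omega-\eta+\eps}).
\end{equation}

\begin{lemma}\label{lem:minor}
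One has $\int_\grn F^*FH\d\bfalp\ll P^{\Omega-\sigma/4+\eps}$.
\end{lemma}

\begin{proof}
Fix $\bfh$ and put $J_l=([N]\setminus A_{3-l})^2$. The set of cells outside the corners is $J_1\cup J_2$. Give a cell weight $\omega_v=1$ if it lies in $J_1\cap J_2$, and $\omega_v=2$ otherwise. Then
\[F\,e\Bigl(-\bfh\cdot\sum_\ell\alpha_\ell\Bigr)=\Psi_1\Psi_2,\qquad|\Psi_l|^2=\prod_{v\in J_l}|f_v|^{\omega_v},\]
for functions $\Psi_l$ independent of the variables indexed by $A_{3-l}$. The total weights $w_l=\sum_{v\in J_l}\omega_v$ satisfy $w_1+w_2=2(N^2-2D^2)$.

On each outer line, the cells of $J_l$ lying on no other outer line have total weight at least $2(D-1)+2b\ge2D+2$. So integrating $|\Psi_l|^2$ over the variable of each outer line saves $P^D$, even after the factor belonging to any one outer cell has been estimated pointwise. What remains is the integral in the last assertion of Lemma \ref{lem:mean}.

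Let $\chi_l$ be the indicator of the condition that $\theta_v\in\grM_1(P^\delta)$ for all outer $v\in J_l$. The preceding paragraph and \eqref{eq:weyl} give
\[\|\Psi_l\|_2^2\ll P^{w_l-(2N-2D+1)D+\eps},\qquad
\|(1-\chi_l)\Psi_l\|_2^2\ll P^{w_l-(2N-2D+1)D-\sigma+\eps}.\]
The indicator of $\grn$ is $(1-\chi_1)+\chi_1(1-\chi_2)$. Also $F^*$ is a sum of $O(P^\eps)$ products $F_\cW F_{\cW'}$ with $\Lambda(\cW)\Lambda(\cW')\le P^{4D\eta}=P^{\sigma/2}$. Hence Lemma \ref{lem:schur} yields
\[\int_\grn F^*\Psi_1\Psi_2\d\bfalp\ll P^{\sigma/4}P^{N^2-(2N+1)D-\sigma/2+\eps}.\]
Now sum over $\bfh$.
\end{proof}

\subsection{The Singular Series and Singular Integral}

The $\theta_v$ and $H$ are unchanged if we add an element of $\T$ to every row variable and subtract it from every column variable. We may therefore set the variable of the first row equal to zero and integrate over $\T^m$, where $m=2N+1$.

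With this normalization, the linear forms $\theta_v$ for outer $v$ have no nonzero common real zero. To see this, let $\alpha_i$, $\beta_j$, $\zeta_1$, $\zeta_2$ be the row, column and diagonal coordinates of a common zero, with $\alpha_1=0$. The first and last rows give $\beta_j=0$ for $1<j<N$ and $\alpha_N=0$. The first and last columns give $\alpha_i=-\beta_1=-\beta_N$ for $1<i<N$. The cells $(1,1)$, $(2,2)$, $(1,N)$ then give $\beta_1+\zeta_1=-\beta_1+\zeta_1=\beta_N+\zeta_2=0$, so all coordinates vanish.

Thus a fixed nonzero multiple of each $\alpha_\ell$ is an integer combination of these forms. For large $P$ it follows that
\begin{equation}\label{eq:sandwich}
\grM_m(P^\delta/4)\subset\grN\subset\grM_m(X),\qquad X=P^{(N^2+1)\delta}.
\end{equation}

For $a\in(\Q/\Z)^K$ of order $q$ and for $\xi\in\R^K$, put
\[S(a)=q^{-1}\sum_{x=1}^qe(a\cdot\gamma(x)),\qquad I(\xi)=\int_{-1}^1e(\xi\cdot\gamma(x))\d x.\]
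Below, $\bfa=(a_\ell)$ ranges over $(\Q/\Z)^{Km}$ and $\bfxi=(\xi_\ell)$ over $\R^{Km}$. The following lemma is proved in section \ref{sec:system}.

\begin{lemma}\label{lem:conv}
With products taken over the cells outside the corners,
\[\sum_\bfa\prod_v|S(\theta_v(\bfa))|<\infty\qquad\text{and}\qquad\int\prod_v|I(\theta_v(\bfxi))|\d\bfxi<\infty.\]
\end{lemma}

A point of $\grM_m(X)$ has a unique expression $\alpha_{\ell,k}=a_{\ell,k}+\xi_{\ell,k}P^{-k}$ with $\bfa$ of order at most $X$ and all $|\xi_{\ell,k}|\le X$. Splitting the sums into residue classes and comparing with integrals gives
\[f_v=P\,S(\theta_v(\bfa))I(\theta_v(\bfxi))+O(X^2),\qquad H=P^D\Delta(\bfa)\Upsilon(\bfxi)+O(X^2P^{D-1}).\]
Here $\Delta(\bfa)$ is the indicator of $\sum_\ell a_\ell=0$, and $\Upsilon(\bfxi)=\int_{[-N,N]^K}e(-\bfy\cdot\sum_\ell\xi_\ell)\d\bfy$. The measure of $\grM_m(X)$ is $O(X^{2Km+1}P^{-mD})$, so the error terms are negligible provided that $X^{2Km+3}\le P^{1/2}$. This holds since $\delta$ is small.

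Lemma \ref{lem:conv} now gives $\int_\grN|FH|\ll P^{\Omega-2D^2}$. By \eqref{eq:level}, $F^*$ differs from the product of $f_v$ over the corners by $O(P^{2D^2-\eta+\eps})$. Using \eqref{eq:sandwich} and dominated convergence, we obtain
\begin{equation}\label{eq:major}
\int_\grN F^*FH\d\bfalp=(\grS\grJ+o(1))P^\Omega,
\end{equation}
where
\[\grS=\sum_\bfa\Delta(\bfa)\prod_{v\in[N]^2}S(\theta_v(\bfa)),\qquad
\grJ=\int\Upsilon(\bfxi)\prod_{v\in[N]^2}I(\theta_v(\bfxi))\d\bfxi.\]
These converge absolutely. They are the singular series and singular integral of the system
\begin{equation}\label{eq:system}
\sum_{v\in\ell}\gamma(z_v)-\bfh=0\qquad(\ell\text{ any line except the first row})
\end{equation}
in the unknowns $z_v$ and $\bfh$.

By Lemma \ref{lem:nonsing} below, this system has a nonsingular integer solution. The series $\grS$ is the absolutely convergent product of the $p$-adic densities, each of which is positive by Hensel's lemma. Hence $\grS>0$. By Fourier inversion, the image of Lebesgue measure on $[-1,1]^{N^2}\times[-N,N]^K$ under the left side of \eqref{eq:system} has a continuous density, whose value at $0$ is $\grJ$. Scaling the integer solution gives a nonsingular zero in the interior of this box, so $\grJ>0$ by the implicit function theorem.

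Theorem \ref{thm:asymp}, with $c=\grS\grJ$, follows from \eqref{eq:distinct}, \eqref{eq:good}, Lemma \ref{lem:minor} and \eqref{eq:major}.

\section{Mean values for the $K$-multimagic square system}\label{sec:system}

We view a cell off the diagonals as an edge joining its row to its column. Let $V$ be a union of $p$ couples, and apply the permutations of $V$ that commute with $i\mapsto\bar\imath$ to rows and columns simultaneously. They act transitively on the $4p(p-1)$ cells of $(V^2)^\circ$. Both proofs in this section use this symmetry.

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Consider the sets
\begin{equation}\label{eq:tree}
T=(\{u\}\times A)\cup\{(\bar u,j)\}\subset E_0,
\end{equation}
where $A\subset B$ is admissible, $\{u,\bar u\}\subset B\setminus A$ is a couple, and $j\in A$. Such sets exist because $b>d$. Each is a tree with $D+1$ edges. Let $\cT$ consist of these trees and their transposes. By symmetry and \eqref{eq:hyp}, each cell of $E_0$ lies in a proportion
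\[\frac{D+1}{4b(b-1)}\le\frac1{2D}\]
of the members of $\cT$. Estimating surplus powers of $|f_v|$ trivially and applying H\"older's inequality, we get
\begin{equation}\label{eq:holder}
\int|G_l|^2\prod_{v\in E_0}|f_v|\d\bfalp\ll P^{|E_0|-2D(D+1)}\prod_{T\in\cT}\cI(T)^{1/|\cT|},
\end{equation}
where $\cI(T)=\int|G_l|^2\prod_{v\in T}|f_v|^{2D}\d\bfalp$.

Let $T$ be as in \eqref{eq:tree}. By orthogonality $\cI(T)$ counts solutions of a system of equations, so it can only increase if we discard all class conditions except $\cW_A$ and $\cW'_A$. This replaces $G_l$ by $F_{\cW_A}F_{\cW'_A}$ times the product of $f_v$ over the other cells of $E_l$. We integrate the variables in the following order. At each step the factors named are the only remaining ones that contain those variables.
\begin{enumerate}
\item The rows indexed by $A$, using $|F_{\cW'_A}|^2$. By Lemma \ref{lem:block}, this saves $P^{D^2}\Lambda_c(\cW'_A)$ over the trivial bound $P^{2D^2}$.
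\item Each row $i\in B\setminus(A\cup\{u,\bar u\})$, using $|f_v|^2$ for the $D$ cells of $\{i\}\times A_l$, and each column $i\in B\setminus A$, using the cells of $A_l\times\{i\}$ in the same way. Each saves $P^D$ by \eqref{eq:save}.
\item Each column $i\in A_l$, using $|f_v|^2$ for the cells of $((A_l\cup\{u,\bar u\})\times\{i\})^\circ$. There are at least $D$ such cells, so each column saves $P^D$.
\item The rows indexed by $A_l$, using $|F_{\cW_A}|^2$. This saves $P^{D^2}\Lambda_c(\cW_A)$.
\item All but one of the $D+2$ vertices of $T$, removing one leaf at a time. Each saves $P^D$.
\end{enumerate}
All but one of the $2(|U|-D)$ rows and columns indexed by $A_l\cup B$ have saved $P^D$. Therefore
\[\cI(T)\ll\frac{P^{2|E_l|+2D(D+1)-(2|U|-2D-1)D+\eps}}{\Lambda_c(\cW_A)\Lambda_c(\cW'_A)}.\]
The transpose of $T$ satisfies the same bound with $\Lambda_r$ in place of $\Lambda_c$. The geometric mean of the two denominators is at least $\Theta^{1/2}$, so \eqref{eq:holder} gives the first assertion. The second follows from the triangle inequality, because $\prod_{v\in E_l}f_v$ is a sum of $O(P^\eps)$ functions $G_l$ of the kind just treated.
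\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conv}]
By theorems of Hua and of Arkhipov, Chubarikov and Karatsuba \cite[Theorems 2.4 and 1.3]{ACK}, both $\sum_a|S(a)|^t$ and $\int|I(\xi)|^t\d\xi$ converge for every even integer $t>D+2$. Let $\phi$ be either $|S|$ on $(\Q/\Z)^K$ with counting measure, or $|I|/2$ on $\R^K$. Then $0\le\phi\le1$ and $\int\phi^{D+4}<\infty$. We must show that $\prod_v\phi(\theta_v)$ is integrable.

Let $V$ be the union of the $p=b+d+2$ couples that avoid $A_2$. Then $1\in V$, and $V^2$ avoids the corners. Consider the diagonals and the rows and columns with index outside $V$. Each has at least $2b\ge D+4$ cells that have an index in $B$ and lie on no other of these lines. Such cells are outside the corners. By H\"older's inequality, integration over the variables of these lines contributes a bounded factor.

It remains to treat the product over $(V^2)^\circ$, which is a connected graph on $4p$ vertices. By symmetry and \eqref{eq:b}, each edge lies in a proportion
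\[\frac{4p-1}{4p(p-1)}<\frac1{p-1}\le\frac1{D+4}\]
of its spanning trees. So the remaining integral is at most the geometric mean, over spanning trees $T$, of $\int\prod_{v\in T}\phi(\theta_v)^{D+4}$. Since the variable of the first row is zero, passing to the coordinates $(\theta_v)_{v\in T}$ is a unimodular integral change of variables. Each of these integrals therefore equals $(\int\phi^{D+4})^{4p-1}$, which is finite.
\end{proof}

\section{Existence of a nonsingular $K$-multimagic square}\label{sec:nonsing}

As in \cite{Flores1}, we look for a nonsingular solution among the trivial squares. The verification is short if only $K$ symbols are used.

\begin{lemma}\label{lem:nonsing}
The system \eqref{eq:system} has a nonsingular integer solution.
\end{lemma}

\begin{proof}
If $N$ is even, identify $[N]$ with $\Z/N\Z$ so that $\bar\imath=i+N/2$, and put $u(i,j)=i+j$. If $N$ is odd, make the identification so that $\bar\imath=-i$, and put $u(i,j)=i+2j$. By \eqref{eq:b}, we may partition $\Z/N\Z$ into $K$ intervals, of which $K-1$ have length $6$ and the last has length at least $6$. Put $z_{i,j}=s$ when $u(i,j)$ lies in the $s$th interval.

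Along any line, $u$ runs uniformly over a coset of a subgroup whose index divides $\gcd(6,N)$. This index divides the length of every interval. Hence the number of occurrences of $s$ on any line is the length of the $s$th interval, and we have a solution of \eqref{eq:system}.

A linear relation among the gradients of the equations gives real polynomials $g_\ell$ of degree less than $K$, with $g_\ell=0$ for the first row, such that $\sum_{\ell\ni v}g_\ell(z_v)=0$ for every cell $v$. We must show that all $g_\ell$ vanish.

Fix $s\in\{1,\dots,K\}$. For each $i$ there are at least five columns $j$ with $z_{i,j}=z_{i+1,j}=s$. For at least one of them, neither cell is on a diagonal. So $g_\ell(s)$ is the same for rows $i$ and $i+1$, and thus vanishes for every row. Each column contains $s$ in a cell off the diagonals, so $g_\ell(s)=0$ for every column. Each diagonal contains $s$ in a cell off the other diagonal, so $g_\ell(s)=0$ for the diagonals too. Every $g_\ell$ therefore has $K$ roots, and is zero.
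\end{proof}

\section{Construction of nontrivial $K$-multimagic squares}\label{sec:constr}

We build squares whose lines carry just two multisets. Below, $\uplus$ denotes the union of multisets, with multiplicities added.

\begin{lemma}\label{lem:constr}
Let $X$ and $Y$ be sets of $s\ge4$ integers with the same moment. Let $r$ be even and $\mu\in\{1,2\}$, and suppose that $\lambda=\mu r-s$ satisfies $2\le\lambda\le\mu r/2$. Then there is an $\MMS(K,r+s)$ with exactly $|X\cup Y|+(2-\mu)r$ distinct entries.
\end{lemma}

\begin{proof}
Choose a set $C=\{c_i:i\in\Z/r\Z\}$ of $r$ integers as follows. If $\mu=2$, then $r\le s$, and we take $C\subset X$. If $\mu=1$, we take $C$ disjoint from $X\cup Y$. In both cases $|X\setminus C|=r-\lambda$, and $X\uplus C$ consists of $X\setminus C$ and $\mu$ copies of $C$. It suffices to construct a square with lines $X\uplus C$ and $Y\uplus C$, both occurring.

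Choose $T\subset\Z/r\Z$ of size $\lambda$ containing $0$ and $r/2$, and write $X\setminus C=\{x_t:t\notin T\}$. Choose $g:T\to\Z/r\Z$ so that neither $g(t)$ nor $g(t)-t$ takes any value more than $\mu$ times. This can be done greedily, since at most $2\floor{(\lambda-1)/\mu}<r$ values are forbidden at each step. Define an $r\times r$ matrix $Q$ by
\[Q_{i,i+t}=\begin{cases}c_{i+g(t)}&\text{if }t\in T,\\ x_t&\text{if }t\notin T.\end{cases}\]
Each row and column of $Q$ contains every element of $X\setminus C$ once. Its other $\lambda$ entries lie in $C$, with none occurring more than $\mu$ times. Each element of $C$ occurs $\lambda$ times in $Q$ altogether.

Join each row of $Q$ to each $c\in C$ by $\mu-k$ edges, where $k$ is the number of occurrences of $c$ in that row. This bipartite multigraph is regular of degree $\mu r-\lambda=s$. By K\"onig's theorem it splits into $s$ perfect matchings. Take these as the columns of an $r\times s$ matrix $R$. Then every column of $R$ is a permutation of $C$, and every row of $(Q\ R)$ carries $X\uplus C$. Construct an $s\times r$ matrix $R'$ from the columns of $Q$ in the same way.

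Let $L$ be a doubly diagonalized Latin square on $Y$, which exists as $s\ge4$. In
\[\begin{pmatrix}Q&R\\R'&L\end{pmatrix}\]
the first $r$ rows and columns carry $X\uplus C$, and the others carry $Y\uplus C$. Now reorder both rows and columns as follows: first the indices $0,\dots,r/2-1$ of $Q$, then the indices of $L$ in order, and then the indices $r-1,\dots,r/2$ of $Q$. Each diagonal now consists of a diagonal of $L$ together with either all the $Q_{i,i}$ or all the $Q_{i,i+r/2}$. So both diagonals carry $Y\uplus C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
For any $s\ge n$, adjoining the same $s-n$ new integers to the two given sets produces $X,Y$ as in Lemma \ref{lem:constr}, with $|X\cup Y|=s+n$. The resulting square is nontrivial if $\mu=1$, and also if $\mu=2$ and $r<n$.

For the first assertion take $\mu=2$, $s=n$ and $r=2\ceil{(n+2)/4}$. Since $n\ge5$ we have $n/2+1\le r<n$, and hence $2\le\lambda\le r$.

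Now let $n\ge11$. We choose $r+s=N$ as follows.
\begin{itemize}
\item If $(3n+5)/2\le N<2n$, take $\mu=2$ and $s\in\{n,n+1\}$ with $r$ even. Then $r<n\le s$ and $\lambda=2N-3s\ge2$.
\item If $2n\le N\le2n+3$, take $\mu=2$ and $r\in\{n-2,n-1\}$ even. Then $r<n\le s$ and $\lambda=3r-N\ge n-9\ge2$.
\item If $N\ge2n+4$, take $\mu=1$ and $r=(N+\lambda)/2$, where $\lambda\in\{2,3,4,5\}$ and $4\mid N+\lambda$. Then $s\ge n$ and $\lambda\le r/2$.
\end{itemize}
In each case Lemma \ref{lem:constr} gives a nontrivial $\MMS(K,N)$.
\end{proof}

The nontrivial orders in the table of section \ref{sec:intro} come from the following known solutions; see \cite[Chapter 11]{Borwein}.
\[\begin{array}{lll}
K=4:&\{0,4,8,16,17\},&\{1,2,10,14,18\};\\
K=5:&\{\pm5,\pm6,\pm11\},&\{\pm1,\pm9,\pm10\};\\
K=6:&\{0,18,27,58,64,89,101\},&\{1,13,38,44,75,84,102\}.
\end{array}\]

\begin{proof}[Proof of Theorem \ref{thm:nontriv}]
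Wroblewski's square \cite{Boyer} shows that $N_2(2)\le6$, and we have $N_2(3)\le N_2(4)\le9$. For $K\ge4$ we use Wright's pigeonhole argument \cite{Wright}, applied to sets so that no integer is repeated.

The exponents $1\le k<K$ with $k\not\equiv K\pmod2$ have sum $u=\floor{K^2/4}$. There are $\gg P^{u+1}$ subsets of $\{1,\dots,P\}$ of size $u+1$, and their power sums with these exponents take $O(P^u)$ values jointly. For large $P$, two different subsets therefore have the same such sums. Deleting their common elements leaves disjoint nonempty sets $V,V'$ of equal size. Put
\[(X,Y)=\begin{cases}(V\cup-V,\ V'\cup-V')&\text{if $K$ is odd},\\ (V\cup-V',\ V'\cup-V)&\text{if $K$ is even}.\end{cases}\]
Then $X$ and $Y$ are disjoint sets with the same moment, and their common size $n$ is even and at most $2u+2$. Newton's identities force $n>K$, so $n\ge5$. By Theorem \ref{thm:transfer},
\[N_2(K)\le\tfrac32n+2\le3u+5\le\tfrac34K^2+5.\]

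Finally let $K\ge6$. If $n\le10$, replace $X$ and $Y$ by unions of several widely spaced translates, using the same shifts for both, so that $11\le n\le20$. In all cases we then have $11\le n\le K^2/2+2$. Hence $(3n+5)/2\le\frac34K^2+6$, and the second part of Theorem \ref{thm:transfer} completes the proof.
\end{proof}

\end{document}
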